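# DECOHERENCE, CHAOS, AND THE SPECTRUM OF THE ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We determine which oscillator environments make a classically chaotic quantum system produce entropy at its Lyapunov rate. For nonlinear dynamics, and with no Markov approximation, we prove that the von Neumann entropy of a delocalized pure state grows as $d\ln(D/\hbar^2)+ht$. Here $d$ counts the degrees of freedom, $D$ is the noise strength, and $h$ is the mean sum of the positive Lyapunov exponents. This law holds at every temperature, zero included, and for any noise spectrum with an absolutely continuous part, however narrow. The condition is sharp: a narrow band needs an exponentially large $D/\hbar^2$, and a singular spectrum sustains no entropy production at fixed $D/\hbar^2$.

&nbsp;

Classical chaos generates information at a rate set by the Lyapunov exponents. Zurek and Paz [1] proposed that a chaotic quantum system, once monitored by an environment, generates von Neumann entropy at the same rate. They derived this for an inverted oscillator in a hot ohmic bath, and left cold and non-ohmic environments open. Support has since come from numerical studies and further work on the inverted oscillator [2], and from a perturbative calculation of Rényi entropies under white noise [3]. The closest theorems known to us give the exact rate for quadratic Hamiltonians [4], or an upper bound for repeatedly measured maps [5]. General bounds on quantum–classical correspondence [6] assume a Lindblad equation and require $D\gg\hbar^{4/3}$.

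Here we prove the law for nonlinear systems coupled to a general oscillator bath, and identify exactly which baths obey it. The difficulty is that a bath records only a filtered version of the orbit. Generic filters of finite order lose no dynamical information [7], but a bath may be deaf to everything outside a tiny band. The law survives because orbits on one unstable manifold converge exponentially in the past. A signal with such a tail cannot vanish on a set of frequencies of positive length.

Let $H=p^2/2+V(q)$, with $z=(q,p)\in\mathbb R^{2d}$ and flow $\Phi_t$, in units where the classical scales are of order one. The potential is smooth and confining, with bounded derivatives of order two and higher. The environment couples to $x=(q_1,\dots,q_n)$. We assume that for some $k$ the map $z\mapsto(x,\dot x,\dots,x^{(k)})$ is an injective immersion. This is automatic if $n=d$. It also holds with $n=1$ for the end particle of a chain of springs of positive stiffness.

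Each $x_j$ is coupled linearly to its own thermal bath [8]. The free bath force has correlation function $D\int e^{-i\omega(t-s)}d\mu(\omega)$, where $D$ is finite and $\mu$ is a probability measure. For a spectral density $J$, extended as an odd function,
$$D\,d\mu=\hbar J(\omega)\,(1-e^{-\hbar\omega/k_BT})^{-1}d\omega .$$
At fixed $\mu$, the strength $D$ plays the role of the diffusion coefficient of [1]. Put $\kappa=D/\hbar^2$ and $\eta=D/\hbar$.

After purification, the baths are in the Fock vacuum over $\mathfrak h=L^2(\mu;\mathbb C^n)$. In their interaction picture the exact Hamiltonian is
$$\hat H(t)=\hat H+\hbar\sqrt\kappa\;\hat x\cdot B(t),\qquad B(t)=\langle e_t,a\rangle+\langle e_t,a\rangle^*,\qquad e_t(\omega)=e^{i\omega t},\tag{1}$$
where $a$ is the $\mathfrak h$-valued annihilation operator. Our condition on the bath is
$$d\mu\ge c_0\,1_E\,d\omega\quad\text{for some }c_0>0\text{ and some bounded set }E\text{ of positive length.}\tag{2}$$
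The measure $\mu$ may vary with $\hbar$ as long as $c_0$ and $E$ do not. For any fixed nonzero shape $J$ with $\int_0^\infty J(1+\omega^{-1})d\omega<\infty$, condition (2) holds uniformly in $T\ge0$.

The system starts in a pure Schwartz state, uncorrelated with the bath, and $S(t)$ is its entropy at time $t$. Let $K=\{H\le E_0\}$, with $E_0$ a regular value, and let $m$ be normalized Liouville measure on $K$. We assume that the initial Husimi measure has bounded second moment and mass at most $\hbar$ outside $K$. Its normalized restriction to $K$ is denoted by $\nu$.

We call the state *delocalized* if $\int\ln(d\nu/dm)\,d\nu\le L$, with $L$ independent of $\hbar$. An example is an equal-weight superposition, with arbitrary phases, of coherent states on a lattice that fills a ball inside $K$ and whose spacing is a large multiple of $\sqrt\hbar$. Let $\lambda^+(z)$ be the sum of the positive Lyapunov exponents at $z$, and put $h=\int\lambda^+d\nu$. Neither ergodicity nor uniform hyperbolicity is assumed.

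Fix $\epsilon_0>0$. There is $c>0$ such that the following hold for small $\hbar$, for $\hbar^2\le D\le\hbar^{1+\epsilon_0}$, and for $1\le t\le c\ln(1/\hbar)$.

(i) *Assume (2) and a delocalized state. For every $\epsilon>0$ there are $\kappa_0$ and $C_\epsilon$, independent of $\hbar$, $D$ and $t$, such that for $\kappa\ge\kappa_0$*
$$\big|S(t)-d\ln\kappa-ht\big|\le\epsilon t+C_\epsilon .\tag{3}$$

(ii) *Fix $\mu$ and $\kappa$, and define the bandwidth $\Delta=\inf\{|F|:\mu(F)=1\}$. If $\Delta<\infty$, then for any initial state concentrated in $K$ as above,*
$$S(t)\le\frac{n\Delta}{2\pi}\Big[1+2\ln\Big(1+\frac{C\sqrt\kappa}{\Delta}\Big)\Big]t+o(t).\tag{4}$$
*The constant $C$ is independent of $\mu$, and the first term is read as zero if $\Delta=0$.*

(iii) *Fix $\mu$ satisfying (2). Suppose that $\nu$ tends weakly, as $\hbar\to0$, to an ergodic invariant measure of Kolmogorov–Sinai entropy $h_*$. Then $S_0(t)=\lim_{\hbar\to0}S(t)$ exists at fixed $\kappa$ and $t$. For every $\epsilon>0$ and $\kappa\ge\kappa_0(\epsilon)$, we have $|S_0(t)-h_*t|\le\epsilon t$ for all large $t$.*

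The proof shows that the bath holds a record of the classical orbit, and then counts the distinguishable records. Below, $C$ denotes constants independent of $\hbar,\kappa,t,\epsilon$. We choose $c$ so that $\eta e^{Ct}\le\hbar^{\epsilon_0/2}$ for each of the finitely many $C$ that occur.

*We begin with the record.* The classical equations belonging to (1) are
$$\dot q=p,\qquad\dot p=-\nabla V-\eta b,\qquad\dot\alpha=-ie_sx,\qquad b=2\,{\rm Re}\langle e_s,\alpha\rangle,\qquad\alpha(0)=0,\tag{5}$$
where the friction $b$ acts on the first $n$ momenta. Write $\tilde z_s(z),\tilde\alpha_s(z)$ for the solution. At $\eta=0$ it reduces to $\Phi_s(z)$ and
$$\alpha_t(z)=-i\Lambda x,\qquad(\Lambda u)(\omega)=\int_0^te^{i\omega s}u(s)\,ds .$$
With $|\cdot\rangle$ denoting coherent states of the bath, we claim that, uniformly as $\hbar\to0$,
$$S(t)=S(\sigma)+o(1),\qquad\sigma=\int|\sqrt\kappa\,\tilde\alpha_t(z)\rangle\langle\sqrt\kappa\,\tilde\alpha_t(z)|\,d\nu(z).\tag{6}$$
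The argument is a variant of Hepp's coherent-state method [9].

By Gronwall's inequality, derivatives of $\tilde z_s$ and $\tilde\alpha_s$ of any fixed positive order are $O(e^{Ct})$ for $s\le t$. Applied backwards, it bounds the largest separation of two solutions on $[0,s]$ by $e^{Ct}$ times their final separation, since $\eta e^{Ct}$ is small. So $\tilde z_s$ is a diffeomorphism whose inverse obeys the same derivative bounds. Set $\beta_s=\tilde\alpha_s\circ\tilde z_s^{-1}$ and $b_s=2\,{\rm Re}\langle e_s,\beta_s\rangle$.

Let $g_s$ be a scalar or $\mathfrak h$-valued symbol. The Weyl calculus [10] gives the Heisenberg derivative of its quantization $\hat g={\rm Op}(g)$:
$$\begin{aligned}\mathcal D\hat g={}&{\rm Op}\big(\partial_sg+\{g,H\}-\eta\,b_s\!\cdot\!\partial_pg\big)-\hbar\sqrt\kappa\;{\rm Op}(\partial_pg)\cdot\big(B-\sqrt\kappa\,\hat b_s\big)\\&+O\big(\hbar^2\|\partial^3g\|_*+\eta\hbar e^{Ct}\|\partial^2g\|_*\big).\end{aligned}\tag{7}$$
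Here $\|f\|_*=\sum_{j\le j_0}\hbar^{j/2}\sup|\partial^jf|$, with $j_0$ depending only on $d$. The two errors are the Moyal remainder and the error in ${\rm Op}(\partial_pg)\hat b_s\approx{\rm Op}(b_s\partial_pg)$. We work on the common domain of the powers of $\hat q^2+\hat p^2+a^*a$, which the evolution preserves.

For $g=\beta_s$, the first term of (7) is $-ie_s\hat x$, by (5). Also $\mathcal Da=-i\sqrt\kappa\,e_s\hat x$. These terms cancel in the derivative of $a_s=a-\sqrt\kappa\,\hat\beta_s$, leaving
$$\mathcal Da_s=\eta\,{\rm Op}(\partial_p\beta_s)\cdot(B-\sqrt\kappa\,\hat b_s)+O(\eta e^{Ct}).$$
Each component of $B-\sqrt\kappa\,\hat b_s$ is the sum of a component of $\langle e_s,a_s\rangle$ and its adjoint. Their commutator is $1+O(\eta e^{Ct})$. The total state $\Psi_s$ therefore satisfies $\|(B-\sqrt\kappa\,\hat b_s)\Psi_s\|\le C(1+\|a_s\Psi_s\|)$. Since $a_0\Psi_0=0$, Gronwall's inequality gives
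$$\|a_s\Psi_s\|\le\eta e^{Ct},\qquad\|(B-\sqrt\kappa\,\hat b_s)\Psi_s\|\le C.\tag{8}$$

Now resolve the system in its own coherent states, through the isometry $(\mathcal B\Psi)(w)=(2\pi\hbar)^{-d/2}\langle w|\Psi\rangle$. This does not alter the bath state $\rho_E$. The standard bound $\|\mathcal B\hat g-g\mathcal B\|\le C\sqrt\hbar\,\|\partial g\|_*$ and (8) give
$$\int\big\|\big(a-\sqrt\kappa\,\beta_t(w)\big)(\mathcal B\Psi_t)(w)\big\|^2dw\le\eta e^{Ct}.$$
Every unit vector $\phi$ obeys $1-|\langle\alpha|\phi\rangle|^2\le\|(a-\alpha)\phi\|^2$. Hence $\rho_E$ is within $\sqrt\eta\,e^{Ct}$, in trace norm, of the mixture of the states $|\sqrt\kappa\,\beta_t(w)\rangle$ over the Husimi measure at time $t$.

To return to time zero, take a bath operator $O$ of norm one, and put
$$f=\langle\sqrt\kappa\,\tilde\alpha_t|O|\sqrt\kappa\,\tilde\alpha_t\rangle,\qquad g_s=f\circ\tilde z_s^{-1}.$$
Coherent states are unitary displacements of one another, so $|\partial^jg_s|\le(\sqrt\kappa\,e^{Ct})^j$. The first term of (7) vanishes for $g_s$. By (8), $\langle\hat g_s\rangle$ then changes by $O(\eta e^{Ct})$ over $[0,t]$. At each end it differs from the Husimi average by $O(\sqrt\eta\,e^{Ct})$. Thus $\|\rho_E-\sigma\|_1\le\sqrt\eta\,e^{Ct}+2\hbar$.

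To pass to entropies, note that $\rho_E$ has the nonzero spectrum of the system's state. The Heisenberg equations give $\langle\hat q^2+\hat p^2\rangle\le e^{Ct}$. Comparison with the oscillator basis shows that the eigenvalues of $\rho_E$ beyond the $N$ largest sum to at most $e^{Ct}\hbar^{-1}N^{-1/d}$. For $\sigma$, covering $K$ by $N$ equal cubes gives the bound $\kappa e^{Ct}N^{-1/d}$.

Both bounds are below $\hbar^{-2}N^{-1/d}$. Summing over dyadic blocks, eigenvalues beyond $N=\hbar^{-4d}$ contribute $O(\hbar)$ to either entropy. The ordered spectra differ in $\ell^1$ by at most $\|\rho_E-\sigma\|_1$, which is a positive power of $\hbar$. Fannes' inequality [11], applied to the first $N$ eigenvalues, now proves (6).

*We next ask how well a record separates two orbits.* From here until the proof of (ii) we assume (2). For $z,z'\in K$ define
$$R(z,z')=\|\alpha_t(z)-\alpha_t(z')\|,\qquad M(z,z')=\max_{0\le s\le t}|\Phi_sz-\Phi_sz'| .$$
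Clearly $R\le tM$. In the other direction, there is $\theta\in(0,1)$ such that
$$|z-z'|+|\Phi_tz-\Phi_tz'|\le C\,R^\theta\,(\sqrt t\,M)^{1-\theta}.\tag{9}$$

To see this, let $u$ be the difference of the two signals $x$. The function $\Lambda u$ lies in the Hardy space of the upper half plane, so the logarithm of each component's modulus is bounded by its Poisson integral. Apply Jensen's inequality separately on $E$ and on its complement. On any fixed compact segment $I$ of the positive imaginary axis this gives
$$\sup_I|\Lambda u|\le C\,\|\Lambda u\|_{L^2(E)}^\theta\,\|\Lambda u\|_{L^2(\mathbb R)}^{1-\theta}\le C\,R^\theta(\sqrt t\,M)^{1-\theta},$$
where $\theta$ is a lower bound on the harmonic measure of $E$ seen from $I$.

The functions $u/|z-z'|$ and their first $k+1$ derivatives are bounded by $Ce^{Cs}$. By the immersion hypothesis, their $k$-jets at zero are bounded away from zero. Take $I=i[C+1,C+2]$. If $\sup_I|\Lambda u|/|z-z'|$ could tend to zero, the Arzelà–Ascoli theorem would give a nonzero function whose Laplace transform vanishes on a segment. This is impossible, so the first term of (9) is bounded as claimed. Reversing time bounds the second.

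Since $M\le e^{Ct}|z-z'|$, Eq. (9) implies
$$|z-z'|\le e^{Ct}R(z,z').\tag{10}$$
The map $\tilde z_s-\Phi_s$ has Lipschitz constant at most $\eta e^{Ct}$ on $K$, again by Gronwall's inequality. By (10), the distances $\tilde R,\tilde M$ computed with friction obey
$$\tilde R\ge R/2,\qquad\tilde M\le2M.\tag{11}$$

We also need a qualitative relative of (9), a case of Beurling's uniqueness theorem [12]. *If $u\in L^2(\mathbb R)$ decays exponentially as $s\to-\infty$, and its Fourier transform vanishes on $E$, then $u=0$.* Indeed, the transform of the part $s>0$ is a Hardy function, and that of the part $s<0$ is analytic across the real axis. Their sum is analytic in a strip and has zero nontangential limits almost everywhere on $E$. It vanishes identically by Privalov's theorem.

*The Lyapunov exponents enter through the tubes* $\mathcal T(z,\rho)=\{z':M(z,z')<\rho\}$. (Exponentially thin tubes are also studied in [13].) For $m$-almost every $z$, every $\epsilon>0$ and all $t\ge t_0(z,\epsilon)$, we have
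$$m(\mathcal T(z,\rho))=\rho^{2d}e^{-\lambda^+(z)t+O(\epsilon t)}\qquad\text{for all }\rho\le e^{-\epsilon t},\tag{12}$$
$$M(z',z'')\le e^{C\epsilon t}R(z',z'')\qquad\text{for }z',z''\in\mathcal T(z,e^{-\epsilon t}).\tag{13}$$

To prove these, let $Y(s,r)$ be the linearized flow along the orbit of $z$. Let $P_s$ project on the Oseledets directions with positive exponents, along the others, and put $P_s'=1-P_s$ and $\gamma=e^{\epsilon t/6}$. For large $t$, Lyapunov regularity [14] gives three facts, for $r,s\in[0,t]$. First, $\|Y(s,r)P'_r\|\le\gamma$ for $r\le s$. Second, $\|Y(s,r)P_r\|\le\gamma$ for $s\le r$. Third, $Y(t,0)$ expands volume in the range of $P_0$ by $e^{\lambda^+t+o(t)}$.

Inside $\mathcal T(z,e^{-\epsilon t})$, both differences of orbits and tangent vectors solve the linearized equation with an added term $\Theta(s)v$, where $\|\Theta\|\le C\gamma^{-6}$. For $s\le\tau\le t$, variation of constants gives
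$$v(s)=Y(s,0)P_0'v(0)+Y(s,\tau)P_\tau v(\tau)+\int_0^sY(s,r)P_r'\Theta v\,dr-\int_s^\tau Y(s,r)P_r\Theta v\,dr .$$
The integrals are at most $\frac12\max|v|$, so
$$\max_{[0,\tau]}|v|\le2\gamma\big(|P_0'v(0)|+|P_\tau v(\tau)|\big).\tag{14}$$
Taking $\tau=t$ and using (9) yields (13).

For (12), consider the map
$$\mathcal E(z')=\big(P_0'(z'-z),\;P_t(\Phi_tz'-\Phi_tz)\big).$$
By (14), it is injective on the tube and distorts the distance $M$ by at most a factor $4\gamma$.

To find its Jacobian, take tangent solutions with $P_0'v(0)=0$. Variation of constants and (14) give $|P_\tau'v(\tau)|\le Ct\gamma^{-4}|P_\tau v(\tau)|$. These solutions therefore form the graph of a map $\ell_s$ over the range of $P_s$, with $\|\ell_s\|\le1$. By Liouville's formula, $\Theta$ changes the logarithm of their projected volume by
$$\int_0^t{\rm tr}\,[P_s\Theta(1+\ell_s)P_s]\,ds=O(t\gamma^{-5}).$$
So $\mathcal E$ has Jacobian $e^{\lambda^+t+o(t)}$, and in particular is an open map. The image of $\mathcal T(z,\rho)$ lies in the ball of radius $4\gamma\rho$. It contains the ball of radius $\rho/4\gamma$, because the boundary of the tube is mapped outside that ball. This proves (12).

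*The central step is to show that a noisy record still contains the whole dynamical entropy.* In this step $m$ may be Liouville measure or any ergodic invariant measure on $K$, and $h_m$ is its Kolmogorov–Sinai entropy. For every $\epsilon>0$ there is $\delta>0$ with the following property. For all large $t$, if $z$ has law $m$ and $W$ is any random vector in $\mathfrak h$, then
$$\mathbb E\|\alpha_t(z)-W\|^2\le\delta t\quad\Longrightarrow\quad I(z;W)\ge(h_m-\epsilon)t,\tag{15}$$
where $I$ is the mutual information.

We use the unstable partitions of Ledrappier, Strelcyn and Young [15]. There is a measurable partition $\xi$ such that the partitions $\xi_j=\Phi_{-j}\xi$ become finer as $j$ increases, the conditional entropy $\mathsf H(\xi_1|\xi_0)$ equals $h_m$, and
$${\rm diam}\,\Phi_{-s}\xi(z)\le Ae^{-s/A}\qquad(s\ge0),\tag{16}$$
with $A=A(z)$ finite almost everywhere. For Liouville measure, $h_m=\int\lambda^+dm$ [14]. These results apply after $H$ is made constant far outside $K$ and phase space is closed into a torus.

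Let $\mathcal F_j$ be generated by $\xi_j$ and $W$, and let $N=\lfloor t\rfloor$. The chain rule gives
$$I(z;W)\ge Nh_m-\sum_{j<N}\mathsf H(\xi_{j+1}|\mathcal F_j).\tag{17}$$
Choose $j$ uniformly among $0,\dots,N-1$. It suffices to show that the mean of $\mathsf H(\xi_{j+1}|\mathcal F_j)$ tends to zero along any sequence with $t\to\infty$ and $\delta\to0$.

Put $x_s=x(\Phi_sz)$, and introduce the martingale increments
$$u_j(s)=\mathbb E[x_s|\mathcal F_{j+1}]-\mathbb E[x_s|\mathcal F_j]\qquad(0\le s\le t),$$
extended by zero. They are orthogonal, and $W$ is $\mathcal F_0$-measurable. Hence
$$\sum_j\mathbb E\|u_j\|_{L^2}^2\le Ct,\qquad c_0\sum_j\mathbb E\|\Lambda u_j\|^2_{L^2(E)}\le\delta t.\tag{18}$$
Each $u_j$ is bounded and Lipschitz on $[0,t]$, with uniform constants. Both conditional expectations are averages over one atom of $\xi_j$. So (16) gives $|u_j(s)|\le Ae^{-(j-s)/A}$ for $s\le j$, where $A=A(\Phi_jz)$ has a law independent of $j$.

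It follows that, for every fixed $l$,
$$\sup_{|s-j|\le l}|u_j(s)|\to0\quad\text{in probability.}\tag{19}$$
Otherwise, (18) would let us select realizations of $u_j(j+\cdot)$ that stay away from zero on $[-l,l]$ and satisfy all of the following: bounded $L^2$ norm, a common exponential bound on the left, transforms tending to zero in $L^2(E)$, and $j,\,t-j\to\infty$. A subsequence would converge weakly and locally uniformly to a nonzero function, contradicting Beurling's theorem.

For $s\in[j,j+1]$, orthogonality gives
$$\mathbb E\big|x_s-\mathbb E[x_s|\mathcal F_j]\big|^2=\sum_{i=j}^{j+l-1}\mathbb E|u_i(s)|^2+\mathbb E\big|x_s-\mathbb E[x_s|\mathcal F_{j+l}]\big|^2 .$$
By (16) and dominated convergence, the last term is uniformly small for large $l$. By (19), the sum tends to zero on average over $j$. Thus $\mathcal F_j$ determines the signal on $[j,j+1]$ with vanishing mean square error. That signal is a continuous injective function of $\Phi_jz$ in the compact set $K$. So $\mathcal F_j$ also determines $\Phi_jz$, with an error that vanishes in probability.

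Finally, let $\mathcal P$ be a finite partition with null boundaries. Then
$$\mathsf H(\xi_{j+1}|\mathcal F_j)\le\mathsf H(\xi_1|\xi_0\vee\mathcal P)+\mathsf H(\Phi_{-j}\mathcal P|\mathcal F_j).$$
The first term tends to zero as $\mathcal P$ is refined to points, because $\mathsf H(\xi_1|\xi_0)$ is finite. For fixed $\mathcal P$, the mean of the second tends to zero by Fano's inequality. This proves (15).

*We can now count records and prove (i).* Let $m$ again be Liouville measure, take $\epsilon$ small, and take $\delta$ from (15) with $\epsilon^2$ in place of $\epsilon$. Put
$$\mathcal N(z)=\{z'\in K:R(z,z')^2\le\delta t\},\qquad\zeta(z)=-\ln m(\mathcal N(z)).$$
Draw $z'$ uniformly from $\mathcal N(z)$ and set $W=\alpha_t(z')$. Then $I(z;W)\le\int\zeta\,dm$, so $\int\zeta\,dm\ge(h_m-\epsilon^2)t$.

On the other hand, $R\le tM$ gives $\zeta\le Ct$ everywhere for large $t$. With (12), it also gives $\zeta\le\lambda^+t+o(t)$ almost everywhere. Since $\int\lambda^+dm=h_m$, Markov's inequality shows that for large $t$
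$$\zeta(z)\ge(\lambda^+(z)-\epsilon)t\tag{20}$$
outside a set of measure $2\epsilon$.

Let $K_0$ be the set where (12), (13) or (20) fails. For large $t$ we have $m(K_0)\le3\epsilon$, and delocalization gives
$$\nu(K_0)\le\epsilon_1=\frac{L+\ln2}{\ln(1/3\epsilon)} .$$
Divide the rest of $K$ into at most $C/\epsilon$ sets $K_i$ on which $\lambda_i\le\lambda^+<\lambda_i+\epsilon$. We claim that for $i\ge1$, $z\in K_i$ and $\kappa\ge\kappa_0(\epsilon)$,
$$\int_{K_i}e^{-\kappa R(z,z')^2/4}\,dm(z')\le C\kappa^{-d}e^{-\lambda_it+C\epsilon t}.\tag{21}$$

Points with $R^2>\delta t/4$ contribute at most $e^{-\kappa\delta t/16}$, which is small enough once $\kappa_0$ is large. Among the remaining points, choose a maximal set that is $e^{-\epsilon t}$-separated in $M$. The tubes of radius $e^{-\epsilon t}/2$ about these centres are disjoint and lie in $\mathcal N(z)$. By (12) and (20), there are at most $e^{C\epsilon t}$ of them. The tubes of twice that radius cover the remaining points.

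In one covering tube, the points of $K_i$ with $R(z,z')\le r$ form a set of $M$-diameter at most $2re^{C\epsilon t}$, by (13). Apply (12) at one of these points, or to the whole tube if this diameter bound exceeds $e^{-\epsilon t}$. The set then has measure at most $r^{2d}e^{-\lambda_it+C\epsilon t}$. Summing over tubes and integrating against the Gaussian proves (21). On $K_0$, Eq. (10) gives the cruder bound $\kappa^{-d}e^{Ct}$.

Write $\sigma=\sum p_i\sigma_i$, with $p_i=\nu(K_i)$. Let $\nu_i$ be $\nu$ conditioned on $K_i$, and let $f_i=d\nu_i/dm$. For a unit vector, $\langle\ln\sigma_i\rangle\le\ln\langle\sigma_i\rangle$. Two coherent records have squared overlap $e^{-\kappa\tilde R^2}$. Using (11), and then Jensen's inequality, we obtain
$$\begin{aligned}S(\sigma_i)&\ge-\int\ln\Big[\int e^{-\kappa\tilde R^2}d\nu_i(z')\Big]d\nu_i(z)\\&\ge-\int\ln f_i\,d\nu_i-\ln\sup_{z\in K_i}\int_{K_i}e^{-\kappa R^2/4}dm .\end{aligned}\tag{22}$$
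(The first line is a quantum form of a known bound for classical mixtures [16].) Moreover, $\sum p_i\int\ln f_i\,d\nu_i\le L+\ln(C/\epsilon)$. Concavity of the entropy and (21) therefore give
$$S(\sigma)\ge d\ln\kappa+ht-C(\epsilon+\epsilon_1)t-C_\epsilon.\tag{23}$$

For the upper bound, recall that a bosonic state with one-particle density matrix $\Gamma$ has entropy at most ${\rm Tr}\,G(\Gamma)$, where
$$G(y)=(1+y)\ln(1+y)-y\ln y\le2\sqrt y .$$
Consider a mixture of coherent states with amplitudes $\alpha_0-i\sqrt\kappa\,\Lambda u$, where $u$ is random. After displacement by $\alpha_0$, it has $\Gamma=\kappa\Lambda\mathcal C\Lambda^*$ with $\mathcal C=\mathbb E|u\rangle\langle u|$. The Cauchy–Schwarz inequality bounds its entropy by
$$2\sqrt\kappa\,\|\Lambda\mathcal C^{1/2}\|_1\le2\sqrt\kappa\,\|\Lambda\|_{\rm HS}\,(\mathbb E\|u\|^2_{L^2})^{1/2},\qquad\|\Lambda\|_{\rm HS}^2=nt.\tag{24}$$
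By (11), a mixture of records from a cell of $M$-diameter $2\rho$ thus has entropy at most $C\sqrt\kappa\,\rho t$.

Take $\rho=\kappa^{-1/2}e^{-\epsilon t}$, so that this is at most $C_\epsilon$. A maximal $\rho$-separated set and (12) divide each $K_i$, $i\ge1$, into at most $\kappa^de^{\lambda_it+C\epsilon t}$ such cells. For $K_0$, at most $\kappa^de^{Ct}$ Euclidean cubes suffice. The entropy of a mixture is at most the entropy of its weights plus the mean entropy of its parts. Hence
$$S(\sigma)\le d\ln\kappa+ht+C(\epsilon+\epsilon_1)t+C_\epsilon.\tag{25}$$
For the bounded range of times not yet covered, treat all of $K$ as $K_0$, which only changes $C_\epsilon$. Since $\epsilon_1\to0$ with $\epsilon$, Eqs. (6), (23) and (25) prove (i).

*The bound (ii) follows by counting bath modes,* in the spirit of Landau and Pollak [17]. It does not use (2). Choose a compact set $F$ with $\mu(F)\ge1-\delta$, and a finite union $U\supset F$ of open intervals with $|U|\le\Delta+\delta$. Let $\Pi$ project $L^2([0,t];\mathbb C^n)$ on the Fourier modes $e^{-i\omega_js}$ with $\omega_j=2\pi j/t\in U$. Its rank is $N=n|U|t/2\pi+O(1)$.

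The squared Fourier coefficients of $e^{-i\omega s}$ are at most $4/(t|\omega-\omega_j|^2)$, and $F$ is at positive distance from the complement of $U$. Therefore
$$\|\Lambda(1-\Pi)\|^2_{\rm HS}\le n\delta t+O(1).$$

Split the bath modes into the range of $\Lambda\Pi$ and its orthogonal complement, and use subadditivity. The signals in (6) are bounded, so ${\rm Tr}\,\mathcal C\le Ct$. As in (24), the complement carries entropy at most $C\sqrt{\kappa\delta}\,t+o(t)$. In the remaining modes, at most $N$ in number, the square roots of the occupation numbers sum to at most $C\sqrt\kappa\,t$. Since $G(y)\le1+2\ln(1+\sqrt y)$, these modes carry entropy at most
$$N\big[1+2\ln(1+C\sqrt\kappa\,t/N)\big].$$
Letting $t\to\infty$ and then $\delta\to0$ proves (4).

*It remains to prove (iii).* At fixed $\kappa$ and $t$, the state $\sigma$ converges in trace norm to the mixture of frictionless records over the limit measure. The uniform bound $\kappa e^{Ct}N^{-1/d}$ on its spectral tail makes the entropies converge too.

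Draw $z$ from the limit measure, and draw $z'$ with conditional density proportional to $e^{-\kappa R^2}$ relative to it. The right side of the first line of (22) equals the mean relative entropy of this conditional law plus $\kappa\,\mathbb ER^2$. Hence
$$S_0(t)\ge I(z;z')+\kappa\,\mathbb ER^2 .$$
If $\mathbb ER^2\le\delta t$, the first term is at least $(h_*-\epsilon)t$, by (15). Otherwise the second is at least $h_*t$ once $\kappa\ge h_*/\delta$.

For the converse, classify orbits by their itineraries in a finite partition of diameter $\rho$. The itineraries have entropy at most $h_*t+o(t)$. By (24), each contributes at most $C\sqrt\kappa\,\rho t$ more. Taking $\rho$ small completes the proof. Statement (iii) covers, for example, a density-one sequence of eigenstates at an ergodic energy level [18].

We have shown that, for a fixed noise spectrum and $h>0$, the Lyapunov law (3) holds if and only if the spectrum has a nonzero absolutely continuous part. That property is equivalent both to (2) and to $\Delta>0$. Temperature, memory and the shape of the spectrum affect only the threshold $\kappa_0$ and the error terms. The scale $D\gg\hbar^2$ identified in [1] is thus the right one for entropy production, even below $\hbar^{4/3}$. Its prefactor is not universal: by (4), a narrow band sustains the rate $h$ only if $\ln\kappa\gtrsim2\pi h/n\Delta$.

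The upper limit on $D$ is natural for delocalized states, because at $D\sim\hbar$ the term $d\ln\kappa$ already exhausts the entropy available in $K$. We have not obtained an explicit $\kappa_0$, treated the Lyapunov stage of a single minimal wave packet, or followed the growth up to saturation. Within the stated range, an environment that listens in any band of frequencies extracts information at the full rate at which chaos creates it.
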